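\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Effective Finiteness of $p$-adic Cohomology with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Betti numbers of overconvergent $F$-isocrystals and of
$\F_p$-local systems in characteristic $p$ in terms of rank and wild
ramification. On affine space, the $i$-th rigid cohomology of an overconvergent
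$F$-isocrystal of rank $r$ with ramification slopes at most $c\ge1$ has
dimension at most $r(c-1)^i$, and this is sharp. On an arbitrary variety of
dimension $n$, the $j$-th compactly supported cohomology has dimension
$O(r(c+1)^{\min(j,2n-j)})$ for both kinds of coefficients. This is the case
$\ell=p$ of a boundedness problem that Hu and Teyssier solved for $\ell\ne p$.
\end{abstract}

\section{Introduction}
Let $U$ be a variety over an algebraically closed field $k$ of characteristic
$p>0$. In $p$-adic cohomology, the role of local systems on $U$ is played by
overconvergent $F$-isocrystals. By Kedlaya's finiteness theorem~\cite{ked:06},
the rigid cohomology of $U$ with coefficients in such an isocrystal $E$ is
finite dimensional. The theorem does not say how large the dimension can be as
$E$ varies. The rank of $E$ does not suffice to bound it, even on the affine
line. We show that the rank and the wild ramification together do suffice, and
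we find the optimal bound on affine space. The method also applies to \'etale
cohomology with coefficients in $\F_p$-local systems.

\subsection{Motivation}
Over a finite field, Betti numbers bound the degrees of $L$-functions, and they
are the constants in estimates for exponential sums. This is the reason for the
explicit bounds of Bombieri~\cite{bom:78}, Katz~\cite{kat:01}, and Wan and
Zhang~\cite{wz:25}, for coefficients given by explicit polynomials.

For general coefficients, the starting point is a theorem of
Deligne~\cite{ek:12}. On a smooth variety over a finite field there are, up to
twist, only finitely many irreducible $\ell$-adic local systems of bounded rank
and ramification. In particular, their Betti numbers are bounded. Over an
infinite field the finiteness fails, and the problem is whether the Betti
numbers remain bounded, and by what. It can be posed for every prime $\ell$,
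including $\ell=p$.

\subsection{Known Cases}
For $\ell\neq p$ the problem was solved by Hu and Teyssier~\cite{ht:25}. They
bound the $j$-th Betti number of an $\ell$-adic local system on an
$n$-dimensional variety by the rank times a polynomial of degree
$\min(j,2n-j)$ in the highest ramification slope $c$. On $\A^n$ their
polynomials are given by a recursion, starting with $1$, $c$, $c^2+7c+9$.
Their proof depends on the ramification theory of $\ell$-adic nearby cycles.

For $\ell=p$ the case of curves is known. For isocrystals it follows from the
index formula of Christol and Mebkhout~\cite{cm:00}, and for $\F_p$-sheaves
there are the inequalities of Pink~\cite{pin:00} and Miller~\cite{mil:09}. In
higher dimension, Caro~\cite{car:14} proves $p$-adic versions of the asymptotic
estimates of Beilinson, Bernstein and Deligne, in which the coefficient object
is fixed. Over a finite field, Euler characteristics of isocrystals can be
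computed from $\ell$-adic companions~\cite{ae:19}. Companions are not available
over general fields, nor for $\F_p$-sheaves. We know of no earlier bound in
terms of rank and ramification for $\ell=p$ in dimension greater than one.

\subsection{Main Results}
Let $E$ have rank $r$ on $\A^n$ and slopes at most $c\ge1$ at infinity (see
\S\ref{sec:prelim} for the definitions). We prove
\begin{align*}
\dim H^i(\A^n,E)&\le r(c-1)^i
 &&\text{for overconvergent $F$-isocrystals,}\\
\dim H^n_c(\A^n,E)&\le r(c-1)^n
 &&\text{for $\F_p$-local systems}
\end{align*}
(Theorem~\ref{thm:affine}). In the second case the other compactly supported
groups vanish. The first bound is attained for all $r$, all $i\le n$, and all
integers $c\geq2$ prime to $p$. If $U$ is the $n$-dimensional complement of an
effective Cartier divisor $D$ in a proper variety $X$, and the slopes of $E$ are
bounded by $cD$, then in both cases
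$$
\dim H^j_c(U,E)\le C(X,D)\cdot r\,(c+1)^{\min(j,2n-j)}
$$
(Theorem~\ref{thm:general}). These bounds rest on an elementary estimate for a
determinant (Theorem~\ref{thm:count}), which needs no Frobenius structure.

\section{Preliminaries}\label{sec:prelim}

A \textit{coefficient object} on a variety $U$ over $k$ is an object $E$ of one
of the following two types. Each type comes with a complete valued field $K$.
\begin{itemize}
\item[(I)] An overconvergent $F$-isocrystal. Here $K$ is a finite extension of
$W(k)[1/p]$ with a lift of a power of Frobenius, and $H^\bullet$, $H_c^\bullet$
denote rigid cohomology~\cite{les:07}. Dimensions are taken over $K$.
\item[(II)] A locally constant \'etale sheaf of finite dimensional
$\F_p$-vector spaces. Here $K=k$ with the trivial absolute value, and
$H_c^\bullet$ denotes \'etale cohomology. Its dimension is taken over $\F_p$.
\end{itemize}
In type (I) we use finiteness, Poincar\'e duality and the K\"unneth formula
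from~\cite{ked:06}.

On a smooth curve, $E$ has at each boundary point a local monodromy
representation of the inertia group, with finite image. Its highest break in
the upper numbering is the \textit{highest slope} of $E$ at that point; it is
$0$ if the representation is tame or trivial. Direct image under a finite
\'etale map corresponds to induction. For type (I) see~\cite{ked:05b}. Slopes
of Frobenius play no role in this paper.

Let $X$ be proper, $D$ an effective Cartier divisor, $U=X\setminus D$, and
$c\ge0$ real. We say that \textit{the slopes of $E$ are bounded by $cD$} if the
following holds. For every smooth connected curve $C$ over an algebraically
closed extension of $k$, and every $k$-morphism $f\colon C\to X$ whose image
meets $U$, the highest slope of $f^*E$ at each point $z$ is at most
$c\cdot\ord_z f^*D$. This is the curve-wise condition of~\cite{ht:25}, except
that we allow extensions of $k$, because we will use generic curves.

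For $\rho>1$ let $A_\rho$ be the ring of series $f=\sum a_\gamma x^\gamma$ over
$K$ in $x=(x_1,\dots,x_n)$ with $|a_\gamma|\rho^{|\gamma|}\to0$. It carries the
norm $|f|_\rho:=\max|a_\gamma|\rho^{|\gamma|}$, which we extend to vectors and
matrices by taking maxima. Put $A:=\bigcup_{\rho>1}A_\rho$. In type (II) all
these rings equal $k[x]$. Define $\partial^{[\beta]}$ by
$f(x+y)=\sum_\beta\partial^{[\beta]}f\cdot y^\beta$. Then
\begin{equation}\label{eq:cauchy}
|\partial^{[\beta]}f|_\rho\le\rho^{-|\beta|}|f|_\rho.
\end{equation}

A \textit{stratified module} of rank $r$ is the module $M=A^r$ together with a
map
$$
T_y\colon M\to M[[y]],\qquad
T_y(m)=G(x,y)\,m(x+y)=:\sum_{\beta\in\N^n}\nabla^{[\beta]}m\cdot y^\beta .
$$
Here the \textit{Taylor matrix} $G=\sum_\beta G_\beta(x)y^\beta$ is required to
have all its coefficients over one ring $A_{\rho_0}$, and to satisfy
\begin{equation}\label{eq:cocycle}
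G(x,0)=1,\qquad G(x,y+z)=G(x,y)\,G(x+y,z).
\end{equation}
We write $M_\rho:=A_\rho^r$.

Each coefficient object $E$ on $\A^n$ gives a stratified module $M(E)$,
compatibly with pullbacks and duals. In type (I), $E$ is a finite projective
$A$-module with an integrable connection $(\nabla_1,\dots,\nabla_n)$. This
module is free by~\cite{ked:04}. We put $\nabla^{[\beta]}:=\nabla^\beta/\beta!$,
and the de Rham complex of $M(E)$ computes $H^\bullet(\A^n,E)$. In type (II),
$M(E)$ is the module of sections of the vector bundle $E\otimes_{\F_p}\Oh$,
which is free by the Quillen--Suslin theorem. The operators
$\partial^{[\beta]}$ extend uniquely to \'etale $k[x]$-algebras, and we put
$\nabla^{[\beta]}:=\id\otimes\partial^{[\beta]}$.

The \textit{radius} of $M$ and its \textit{slope at infinity} are
$$
R(M,\rho):=\min\Big\{\rho,\ \liminf_{|\beta|\to\infty}
|G_\beta|_\rho^{-1/|\beta|}\Big\},\qquad
c(M):=\liminf_{\rho\to1^+}\Big(1-\frac{\log R(M,\rho)}{\log\rho}\Big).
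$$
This is the way ramification is measured in~\cite{cm:00,ked:11}. A change of
basis replaces $G$ by $B(x)^{-1}G(x,y)B(x+y)$, so by~\eqref{eq:cauchy} it does
not change $c(M)$. We put $c(E):=c(M(E))$. In \S\ref{sec:curves} we bound this
number by slopes on curves.

\begin{lemma}\label{lem:basic}
Let $E$ be a coefficient object on $\A^n$. Then $c(E^\vee)=c(E)$, and
$c(E|_H)\le c(E)$ for every affine subspace $H$ of positive dimension.
\end{lemma}
\begin{proof}
The Taylor matrix of the dual is the transpose of $G(x,y)^{-1}=G(x+y,-y)$. Its
coefficients are sums of terms $\pm\partial^{[\beta']}G_{\beta''}$ with
$\beta'+\beta''=\beta$. By~\eqref{eq:cauchy} the radius does not decrease under
duality, hence it is unchanged.

An affine linear automorphism of $\A^n$ lifts to the valuation ring of $K$, and
the lift preserves $\max_{|\beta|=j}|G_\beta|_\rho$ for every $j$. So we may
assume that $H$ is a coordinate subspace. Restricting to $H$ sets some of the
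$x_i$ and $y_i$ equal to zero, which does not increase norms.
\end{proof}

\section{Counting Invariant Functionals}
Let $M$ be a stratified module and $n\ge1$. A $K$-linear map
$\varphi\colon M\to K$ is an \textit{invariant functional} if it is bounded on
$M_\sigma$ for every $\sigma>1$, and $\varphi\circ\nabla^{[\beta]}=0$ for all
$\beta\ne0$. We denote the space of these by $I(M)$. Our central estimate is
the following.

\begin{theorem}\label{thm:count}
Every stratified module $M$ of rank $r$ satisfies
$$
\dim_K I(M)\le r\cdot\max\{c(M)-1,0\}^n.
$$
\end{theorem}

\begin{example}\label{ex:dwork}
Suppose that $K$ contains $\pi$ with $\pi^{p-1}=-p$. Let $f\in k[x]$ have degree
$d\ge1$, and lift it to an integral polynomial of the same degree. The Dwork
isocrystal $L_f$ has rank one and Taylor matrix
$$
G(x,y)=\exp\big(\pi(f(x+y)-f(x))\big).
$$
We have $|\pi^j/j!|\le1$, and $|\partial^{[\beta]}f|_\rho\le\rho^{(d-1)|\beta|}$
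for $\beta\neq0$. It follows that $|G_\beta|_\rho\le\rho^{(d-1)|\beta|}$, so
$c(L_f)\le d$. Thus there are at most $(d-1)^n$ independent invariant
functionals, whatever the singularities of $f$.
\end{example}

The idea of the proof is the dimension count that underlies Bernstein's theory
of holonomic modules~\cite{ber:72}. From $h$ invariant functionals one obtains
about $hN^n/n!$ independent vectors by differentiating at most $N$ times. If
these vectors were polynomials of degree about $(c-1)N$, we could conclude by
counting monomials. They are power series, however, so we estimate a
determinant instead, in the manner of~\cite{ser:62}.

\begin{lemma}\label{lem:triangular}
Let $\varphi_1,\dots,\varphi_h\in I(M)$ and $m_1,\dots,m_h\in M$ satisfy
$\varphi_i(m_j)=\delta_{ij}$. For every $N\in\N$ the square matrix
$$
B_N:=\Big(\varphi_i\big(x^\alpha\nabla^{[\beta]}m_j\big)\Big)_{(i,\alpha),(j,\beta)},
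\qquad 1\le i,j\le h,\quad|\alpha|,|\beta|\le N,
$$
has determinant $\pm1$.
\end{lemma}
\begin{proof}
Extend $T_y$ and $\varphi\in I(M)$ linearly in $y$. Invariance means
$\varphi\circ T_y=\varphi$. Since $T_y((x-y)^\alpha m)=x^\alpha T_y(m)$, we get
$\varphi(x^\alpha T_y(m))=\varphi((x-y)^\alpha m)$. The coefficient of $y^\beta$
in this identity is
$$
\varphi\big(x^\alpha\nabla^{[\beta]}m\big)
=(-1)^{|\beta|}\binom{\alpha}{\beta}\varphi\big(x^{\alpha-\beta}m\big),
$$
where the right side is zero unless $\beta\le\alpha$ componentwise. If we order
the multi-indices by total degree, $B_N$ is therefore block triangular, and its
diagonal blocks are $\pm1$ times the $h\times h$ identity matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We may assume $c(M)<\infty$. Let $\varphi_1,\dots,\varphi_h\in I(M)$ be linearly
independent, $h\ge1$, and let $a>\max\{c(M)-1,0\}$. We have to show that
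$\lambda:=(h/r)^{1/n}\le a$.

By the definition of $c(M)$ there is $\rho\in(1,\rho_0]$ with
$R(M,\rho)>\rho^{-a}$. Then $|G_\beta|_\rho\,\rho^{-a|\beta|}$ is bounded.
Since $K[x]^r$ is dense in every $M_\sigma$, the $\varphi_i$ remain independent
on $K[x]^r$. Choose $m_j\in K[x]^r$ with $\varphi_i(m_j)=\delta_{ij}$. From
$$
\nabla^{[\beta]}m_j=\sum_{\beta'+\beta''=\beta}G_{\beta'}\,\partial^{[\beta'']}m_j,
$$
from~\eqref{eq:cauchy} and from $a>0$ we obtain a constant $C_1$ with
$|\nabla^{[\beta]}m_j|_\rho\le C_1\rho^{a|\beta|}$ for all $j$ and $\beta$. Let
$e_1,\dots,e_r$ be the standard basis of $M$. Then
\begin{equation}\label{eq:Q}
\nabla^{[\beta]}m_j=\sum_{l,\gamma}Q_{(l,\gamma),(j,\beta)}\,x^\gamma e_l,
\qquad |Q_{(l,\gamma),(j,\beta)}|\le C_1\rho^{a|\beta|-|\gamma|}.
\end{equation}
Fix $\sigma\in(1,\rho)$. As the $\varphi_i$ are bounded on $M_\sigma$, there is
a constant $C_2$ such that
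\begin{equation}\label{eq:P}
P_{(i,\alpha),(l,\gamma)}:=\varphi_i(x^{\alpha+\gamma}e_l)
\quad\text{satisfies}\quad
|P_{(i,\alpha),(l,\gamma)}|\le C_2\,\sigma^{|\alpha|+|\gamma|}.
\end{equation}
The series in~\eqref{eq:Q} converges in $M_\sigma$, so $B_N=PQ$.

The matrix $B_N$ has size $\nu:=h\binom{N+n}{n}$. The mean of $|\alpha|$ over
all $|\alpha|\le N$ is $nN/(n+1)$. Hence the sum of $|\alpha|$ over the rows of
$B_N$, and the sum of $|\beta|$ over its columns, both equal
$$
W:=\nu\cdot\frac{nN}{n+1}.
$$
Let $W'$ be the minimum of $\sum_{(l,\gamma)\in S}|\gamma|$ over all sets $S$ of
$\nu$ distinct pairs $(l,\gamma)$. We apply the Cauchy--Binet formula to finite
truncations of $P$ and $Q$ and pass to the limit. By
Lemma~\ref{lem:triangular}, the estimates~\eqref{eq:Q} and~\eqref{eq:P}, and the
ultrametric inequality,
\begin{equation}\label{eq:det}
1=|\det B_N|\le(C_1C_2)^\nu\,(\sigma\rho^a)^{W}\,(\sigma/\rho)^{W'}.
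\end{equation}

For large $N$ let $N'$ be the largest integer with $r\binom{N'+n}{n}\le\nu$. A
set $S$ attaining the minimum contains all pairs with $|\gamma|\le N'$, so
$$
W'\ge r\binom{N'+n}{n}\frac{nN'}{n+1}.
$$
As $N\to\infty$, we have $N'/N\to\lambda$ and $r\binom{N'+n}{n}/\nu\to1$. Thus
$\liminf W'/W\ge\lambda$, while $\nu/W\to0$. The constants $C_1$ and $C_2$ do
not depend on $N$. Taking logarithms in~\eqref{eq:det} and dividing by $W$, we
find
$$
\lambda\,(\log\rho-\log\sigma)\le\log\sigma+a\log\rho .
$$
This holds for every $\sigma\in(1,\rho)$, and $\sigma\to1$ gives $\lambda\le a$.
\end{proof}

The theorem applies to any overconvergent isocrystal on $\A^n$, and bounds the
continuous dual of its top cohomology. For our two types of coefficients we now
show that the invariant functionals see the whole cohomology group.

\begin{lemma}\label{lem:top}
If $E$ is of type (I) on $\A^n$, then $I(M(E))$ is the dual of $H^n(\A^n,E)$.
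\end{lemma}
\begin{proof}
Put $M=M(E)$. We have $H^n(\A^n,E)=M/\sum_i\nabla_iM$, so it suffices to show
that each linear form $\varphi$ on this quotient is bounded on each $M_\sigma$.
The quotient is finite dimensional by~\cite{ked:06}. Let $m_1,\dots,m_h\in M$
span it. For $\tau>1$ close to $1$, the set
$$
Z_\tau:=\Big\{(m,b,u)\in M_\sigma\times K^h\times M_\tau^n\ \Big|\
m=\sum_jb_jm_j+\sum_i\nabla_iu_i\Big\}
$$
is a closed subspace of a Banach space. As $\tau$ runs through a sequence
tending to $1$, the projections of the $Z_\tau$ cover $M_\sigma$. By Baire's
theorem and the open mapping theorem, one of the maps $Z_\tau\to M_\sigma$ is
surjective and open. So each $m\in M_\sigma$ has a preimage with
$|b|\le C|m|_\sigma$, where $C$ is independent of $m$. Since
$\varphi(m)=\sum_jb_j\varphi(m_j)$, the form $\varphi$ is bounded.
\end{proof}

In type (II) we extend the Artin--Schreier sequence over the boundary, as Pink
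does on curves~\cite{pin:00}. Let $j\colon\A^n\to\PP^n$ be the inclusion and
$H_\infty$ the hyperplane at infinity.

\begin{lemma}\label{lem:modp}
If $E$ is of type (II) on $\A^n$, then $H^i_c(\A^n,E)=0$ for $i\ne n$, and there
is a $k$-linear injection
$$
H^n_c(\A^n,E)\otimes_{\F_p}k\hookrightarrow I(M(E^\vee)).
$$
\end{lemma}
\begin{proof}
In a basis of $M(E)$, the Frobenius of $E\otimes\Oh$ reads $F(m)=\Phi\,m^{(p)}$.
Here $m^{(p)}$ is the vector of $p$-th powers, and $\Phi$ is a polynomial
matrix, say of degree at most $d$. For an integer $a>d/(p-1)$ use this basis to
extend $E\otimes\Oh$ to $\cM_a:=\Oh_{\PP^n}(-aH_\infty)^r$. Then
$F(\cM_a)\subseteq\cM_{a+1}$. The sequence of \'etale sheaves
$$
0\longrightarrow j_!E\longrightarrow\cM_a
\stackrel{1-F}{\longrightarrow}\cM_a\longrightarrow0
$$
is exact. On $\A^n$ this is Artin--Schreier theory. At a point of $H_\infty$ the
map $1-F$ has the form $m\mapsto m-\Psi m^{(p)}$ with $\Psi$ vanishing at the
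point, so it is bijective on the stalk by Hensel's lemma.

Since $a>0$, the sheaf $\cM_a$ has cohomology only in degree $n$. For a
$p$-linear endomorphism $F$ of a finite dimensional $k$-vector space $V$, the
map $1-F$ is surjective and $\ker(1-F)\otimes_{\F_p}k\to V$ is injective. This
proves the vanishing, and shows that $H^n_c(\A^n,E)\otimes k$ injects into
$H^n(\PP^n,\cM_a)$.

Let $\omega$ be the canonical sheaf of $\PP^n$, with its trace map
$\tr\colon H^n(\PP^n,\omega)\to k$. For $m\in M(E^\vee)$, pairing with
$m\,dx_1\wedge\dots\wedge dx_n$ is a sheaf map $m_*\colon j_!E\to\omega$. To
$\xi\in H^n_c(\A^n,E)$ we assign the linear form
$$
\varphi_\xi(m):=\tr(m_*\xi).
$$
On $H^0(\PP^n,\cM_a^\vee\otimes\omega)\subseteq M(E^\vee)$ this is the Serre
duality pairing with the image of $\xi$ in $H^n(\PP^n,\cM_a)$. Hence
$\xi\mapsto\varphi_\xi$ induces an injection on $H^n_c(\A^n,E)\otimes k$.
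Boundedness is automatic, since the absolute value is trivial.

It remains to prove invariance. Let $\mathcal C$ be the Cartier operator on
$\omega$, and let $\kappa=\id\otimes\mathcal C$ be the induced operator on
$M(E^\vee)$. Then $(\kappa m)_*=\mathcal C\circ m_*$ and
$\tr(\mathcal C\eta)^p=\tr(\eta)$, so $\varphi_\xi(\kappa m)^p=\varphi_\xi(m)$.
Given $\beta\ne0$, choose $q=p^e>|\beta|$. An element of an \'etale
$k[x]$-algebra is a combination of the monomials $x^\gamma$ with all
$\gamma_i<q$, whose coefficients are $q$-th powers. The operator
$\partial^{[\beta]}$ is linear over $q$-th powers and lowers these exponents.
The operator $\mathcal C^e$ extracts the $q$-th root of the coefficient of
$(x_1\cdots x_n)^{q-1}$. Therefore $\kappa^e\circ\nabla^{[\beta]}=0$, and so
$\varphi_\xi\circ\nabla^{[\beta]}=0$.
\end{proof}

\section{Slopes along Curves}\label{sec:curves}
To apply Theorem~\ref{thm:count} we need to control $c(E)$ by ramification on
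curves. The case $n=1$ is classical. For type (II) it expresses the description
of breaks by discs that is used in~\cite{as:02}, and we include a proof.

\begin{lemma}\label{lem:line}
Let $E$ be a coefficient object on $\A^1$ with highest slope $b$ at infinity.
Then $R(M(E),\tau)\ge\tau^{1-b}$ for all $\tau>1$ close to $1$.
\end{lemma}
\begin{proof}
In type (I) equality holds. The equation $R(M(E),\tau)=\tau^{1-b}$ defines the
highest slope in the sense of Christol and Mebkhout, and this equals the
highest break of the local monodromy by the theorem of Crew, Matsuda and
Tsuzuki; see~\cite{ked:05b}.

In type (II) let $t$ be the coordinate, $u=1/t$, and give $L_0:=k((u))$ the
absolute value with $|t|=\tau$. Let $L/L_0$ be the Galois extension cut out by
the local monodromy. Let $\theta\colon L\to L[[s]]$ be the Taylor homomorphism,
determined by $t\mapsto t+s$. A basis of $E$ over $L$ gives a matrix
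$Y\in\GL_r(L)$ with $G(t,s)\,\theta(Y)=Y$. So it suffices to show that
$\theta(z)$ converges on $|s|\le\eta$, for all $z\in L$ and all
$0<\eta<\tau^{1-b}$.

This is clear for $z\in L_0$, because $\eta<\tau$. Moreover, for $z\in k[[u]]$
the norm of $\theta(z)-z$ on this disc is at most that of $\theta(u)-u$, which
is $\varepsilon:=\eta\tau^{-2}$. Suppose $L\ne L_0$. Let $\varpi$ be a
uniformizer of $L$, with minimal polynomial $P$ over $k[[u]]$. It generates $L$,
so we need only treat $z=\varpi$. Put $\delta:=\min_{g\ne1}|g\varpi-\varpi|<1$,
where $g$ runs through the Galois group. The formula for the Herbrand
function~\cite[IV, \S3, Lemma~3]{ser:79} gives
$$
\delta\,|P'(\varpi)|=|u|^{b+1}>\varepsilon .
$$
Consider the power series $Z$ over $L$ which converge on $|s|\le\eta$, vanish at
$s=0$, and have norm at most $\varepsilon/|P'(\varpi)|<\delta$. We have
$$
\frac{P(\varpi+Z)}{P'(\varpi)}=Z\prod_{g\ne1}\Big(1+\frac{Z}{\varpi-g\varpi}\Big),
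$$
and the coefficients of $\theta(P)-P$ have norm at most $\varepsilon$. Hence
$Z\mapsto Z-\theta(P)(\varpi+Z)/P'(\varpi)$ is a contraction of this set of
series. For its fixed point, $\varpi+Z$ is a root of $\theta(P)$ congruent to
$\varpi$ modulo $s$. There is only one such root, namely $\theta(\varpi)$.
\end{proof}

In higher dimension we use curves that are highly tangent to the boundary. Such
curves also detect logarithmic conductors of $\ell$-adic sheaves~\cite{hu:21}.
Let $v$ and $w$ be $n$-tuples of indeterminates, and $k'$ an algebraic closure
of $k(v,w)$. For $m\ge1$ put
$$
\gamma_m\colon\A^1_{k'}\to\A^n,\qquad t\mapsto t^mv+t^{m-1}w .
$$
Thus $\gamma_1$ is the generic line.

\begin{lemma}\label{lem:curves}
Let $E$ be a coefficient object on $\A^n$, and let $b$ be the highest slope of
$\gamma_m^*E$ at infinity. Then
$$
c(E)\le\frac{b+1}{m}.
$$
\end{lemma}
\begin{proof}
Let $\tau>1$ be close to $1$, and put $\rho:=\tau^m$. The Taylor matrix of
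$\gamma_m^*E$ is
$$
J(v,w,t,s):=G\big(\gamma_m(t),\,\gamma_m(t+s)-\gamma_m(t)\big).
$$
In type (I), $v$ and $w$ stand here for lifts to $K\otimes_{W(k)}W(k')$. Their
reductions are algebraically independent over $k$, so the absolute value of a
series in $v,w$ is its Gauss norm. We may thus regard $v$ and $w$ as variables.
Lemma~\ref{lem:line}, applied over $k'$, then says that $J$ converges for
$$
|v|,|w|\le1,\qquad|t|\le\tau,\qquad|s|<\tau^{1-b}.
$$

Choose a complete algebraically closed extension $\Omega_0$ of $K$ containing an
element $t$ with $|t|=\tau$. Let $\Omega$ be the completion of $\Omega_0(v)$ for
the Gauss norm. Since $|t|>1$, the series
$$
Y(w,s):=J(v-w/t,w,t,s)=\sum_\beta Y_\beta(s)\,w^\beta
$$
over $\Omega$ converges for $|w|\le1$ and $|s|<\tau^{1-b}$. The substitution
$v\mapsto v-w/t$ turns $\gamma_m(t)$ into $t^mv$, and it turns $\gamma_m(t+s)$
into $\xi-\eta w$, where
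$$
\xi:=(t+s)^mv,\qquad\eta:=(t+s)^{m-1}s/t .
$$
By~\eqref{eq:cocycle} we have $Y(w,s)=Y(0,s)\,G(\xi,-\eta w)$ as formal series.
In other words,
\begin{equation}\label{eq:Y}
Y_\beta(s)=Y_0(s)\,G_\beta(\xi)\,(-\eta)^{|\beta|}.
\end{equation}
Each factor converges for $|s|<\tau^{1-b}\le\tau$, so we can
evaluate~\eqref{eq:Y} there.

The function $\det Y_0$ equals $1$ at $s=0$, and therefore has finitely many
zeros in each closed subdisc. Choose $s\in\Omega_0$ with $\det Y_0(s)\ne0$ and
with $|s|$ smaller than, but arbitrarily close to, $\tau^{1-b}$. Then
$|t+s|=\tau$. Hence $|\eta|=\tau^{m-2}|s|$ and, by the definition of $\Omega$,
$|G_\beta(\xi)|=|G_\beta|_\rho$. The matrices $Y_\beta(s)$ are bounded in
$\beta$, so~\eqref{eq:Y} shows that $|G_\beta|_\rho|\eta|^{|\beta|}$ is bounded.
We conclude that
$$
R(M(E),\rho)\ge\tau^{m-2}\,\tau^{1-b}=\rho^{1-(b+1)/m}
$$
for all $\rho$ close to $1$.
\end{proof}

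\begin{corollary}\label{cor:curves}
The number $c(E)$ is finite. If the slopes of $E$ are bounded by $cH_\infty$,
then $c(E)\le c$.
\end{corollary}
\begin{proof}
Finiteness is the case $m=1$. The curve $\gamma_m$ meets $H_\infty$ with
multiplicity $m$, so the hypothesis gives $c(E)\le c+1/m$ for all $m$.
\end{proof}

\section{Effective Finiteness}
For $F$-isocrystals, the cohomology below the top degree is reached by a weak
Lefschetz theorem. We adapt an $\ell$-adic argument of Deligne
(see~\cite{kat:93}), using the six functors on the categories $D(Y)$ of
holonomic complexes of arithmetic $\mathcal D$-modules~\cite{ac:18},
\cite[\S1]{abe:18}. An object $E$ of type (I) on a smooth quasi-projective
variety $Y$ is regarded as an object of $D(Y)$, in such a way that $E[\dim Y]$
lies in the heart. We omit Tate twists. The following known properties are
needed.
\begin{itemize}
\item[(D1)] A cartesian square gives $g^+f_!\simeq f'_!g'^+$ and
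$g^!f_+\simeq f'_+g'^!$. For proper $f$ we have $f_!\simeq f_+$. A closed
immersion $\iota$ with open complement $u$ gives a distinguished triangle
$u_!u^+\to\id\to\iota_+\iota^+$.
\item[(D2)] Let $f\colon Y'\to Y$ be a morphism of smooth varieties and
$e=\dim Y'-\dim Y$. On isocrystals, $f^+$ is the usual pullback and
$f^!\simeq f^+[2e]$. If $f$ is smooth, then $f^!\simeq f^+[2e]$ on all of $D(Y)$.
\item[(D3)] For smooth $Y$, the cohomology objects of any complex in $D(Y)$ are
isocrystals on a dense open subset.
\item[(D4)] The functor $f_+$ is exact for an affine open immersion $f$, and
$f_!$ is left exact for an affine morphism $f$.
\item[(D5)] The direct image $f_+E$ under the structure map of a smooth variety
computes the rigid cohomology of $E$. This follows from~\cite{al:22} and
duality.
\end{itemize}

\begin{lemma}\label{lem:lefschetz}
Let $E$ be of type (I) on $\A^n$. For a general affine hyperplane $H$ and all
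$i<n$ we have
$$
\dim H^i(\A^n,E)\le\dim H^i(H,E|_H).
$$
\end{lemma}
\begin{proof}
Let $\iota\colon\overline H\to\PP^n$ be the closure of $H$. By (D4), $j_+E[n]$
lies in the heart, and the compactly supported cohomology of $j_+E$ on the
affine variety $\PP^n\setminus\overline H$ vanishes in degrees below $n$. The
triangle in (D1) gives injections
$$
H^i(\A^n,E)=H^i(\PP^n,j_+E)\hookrightarrow H^i(\overline H,\iota^+j_+E),\qquad i<n.
$$
We show that for general $H$ the target has the same dimension as
$H^i(H,E|_H)$.

Let $Z\subseteq\PP^n\times\check\PP^n$ be the universal hyperplane, with its
projections $f$ to $\PP^n$ and $g$ to $\check\PP^n$. Let $f_0\colon Z_0\to\A^n$
and $g_0\colon Z_0\to\check\PP^n$ be their restrictions to $Z_0:=f^{-1}(\A^n)$.
Since $f$ is smooth, (D1) and (D2) yield
$$
\mathcal N:=g_+f^+j_+E\simeq g_{0+}f_0^+E .
$$
Let $h$ be the inclusion of the point of $\check\PP^n$ given by $\overline H$.
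As $g$ is proper, the first expression shows that $h^+\mathcal N$ computes
$H^\bullet(\overline H,\iota^+j_+E)$. The fibre of $g_0$ at this point is $H$,
which is smooth of codimension $n$ in $Z_0$. So the second expression shows that
$h^!\mathcal N[2n]$ computes $H^\bullet(H,E|_H)$. For general $H$, by (D3) and
(D2), the cohomology groups of $h^+\mathcal N$ and $h^!\mathcal N[2n]$ have the
same dimensions.
\end{proof}

We can now assemble the bounds on affine space, with the convention $0^0=1$.

\begin{theorem}\label{thm:affine}
Let $E$ be a coefficient object of rank $r$ on $\A^n$, $n\ge1$, and let $c\ge1$
be real. Assume that the slopes of $E$ are bounded by $cH_\infty$, or only that
$c(E)\le c$.
\begin{itemize}
\item[(a)] If $E$ is an overconvergent $F$-isocrystal, then
$$
\dim H^i(\A^n,E)\le r(c-1)^i\qquad\text{for }0\le i\le n.
$$
\item[(b)] If $E$ is an $\F_p$-local system, then $H_c^i(\A^n,E)=0$ for
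$i\ne n$, and
$$
\dim H^n_c(\A^n,E)\le r(c-1)^n .
$$
\end{itemize}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:curves} we have $c(E)\le c$ under either assumption.
In (a), repeated use of Lemma~\ref{lem:lefschetz} gives an affine subspace $H$
of dimension $i$ with $\dim H^i(\A^n,E)\le\dim H^i(H,E|_H)$. For $i=0$ the right
side is $r$. For $i\ge1$ we have $c(E|_H)\le c$ by Lemma~\ref{lem:basic}, and
the bound follows from Lemma~\ref{lem:top} and Theorem~\ref{thm:count}.
Part (b) follows from Lemma~\ref{lem:modp} and Theorem~\ref{thm:count}, since
$c(E^\vee)=c(E)$.
\end{proof}

\begin{example}[cont.]
For every polynomial $f$ of degree $d\ge1$, Example~\ref{ex:dwork} now gives
$\dim H^i(\A^n,L_f)\le(d-1)^i$. Let $d\ge2$ be prime to $p$. Then $L_{x^d}$ on
$\A^1$ has no $H^0$, and its $H^1$ has dimension $d-1$. For
$f=x_1^d+\dots+x_i^d$ the K\"unneth formula yields
$$
\dim H^i(\A^n,L_f^{\oplus r})=r(d-1)^i .
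$$
On any curve the slope of $L_f$ is at most the pole order of $f$, so the slopes
are bounded by $dH_\infty$. Hence Theorem~\ref{thm:affine}(a) is sharp under
either hypothesis, for every rank and in every degree.
\end{example}

An arbitrary variety is reduced to affine space by finite \'etale maps, as
in~\cite{ked:06} and~\cite{ht:25}.

\begin{theorem}\label{thm:general}
Let $X$ be a proper variety over $k$, let $D$ be an effective Cartier divisor,
and let $U=X\setminus D$ have dimension $n$. There is a constant $C=C(X,D)$ with
the following property. If $E$ is an overconvergent $F$-isocrystal or an
$\F_p$-local system of rank $r$ on $U$ whose slopes are bounded by $cD$, then
$$
\dim H^j_c(U,E)\le C\,r\,(c+1)^{\min(j,2n-j)}\qquad\text{for }0\le j\le2n .
$$
If $U$ is smooth of pure dimension $n$ and $E$ is an $F$-isocrystal, the same
bound holds for $\dim H^j(U,E)$.
\end{theorem}
\begin{proof}
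Every irreducible variety of dimension $e$ over $k$ has a dense open subset
which is finite \'etale over $\A^e$~\cite{ked:05a}. By noetherian induction we
can fix a finite stratification of $U$ in which each stratum $S$ has a finite
\'etale map $g\colon S\to\A^e$, where $e=\dim S$. The excision sequences give
\begin{equation}\label{eq:strata}
\dim H^j_c(U,E)\le\sum_S\dim H^j_c(S,E|_S).
\end{equation}
A point contributes $r$ in degree $0$ and nothing otherwise. So let $e\ge1$, and
put $E':=g_*(E|_S)$. This is a coefficient object of rank $r\deg g$ on $\A^e$.

We first bound $c(E')$. Pull $g$ back to the generic line
$\gamma_1\colon\A^1_{k'}\to\A^e$, and let $\Gamma$ be the smooth compactification
of the resulting curve. It has a finite separable map to $\PP^1_{k'}$ and, since
$X$ is proper, a map $f$ to $X$. Let $b_0$ be the highest ramification break of
the Galois closure of $\Gamma\to\PP^1_{k'}$ at infinity. Let $\mu$ be the
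maximum of $\ord_zf^*D$ over the points $z\in\Gamma$ above infinity. Neither
number depends on $E$.

Let $\mathcal G$ be the inertia group at infinity, and
$\mathcal G_z\subseteq\mathcal G$ the one at $z$. The local monodromy of
$\gamma_1^*E'$ is the sum of the representations induced from the local
monodromies of $f^*E$ at the points $z$. Let $u>\max\{b_0,\mu c\}$. Since
$u>b_0$, the ramification group $\mathcal G^u$ lies in $\mathcal G_z$. It
therefore equals $\mathcal G_z^{\psi(u)}$, where $\psi$ is the Herbrand function
of the local extension. As $\psi(u)\ge u>\mu c$, this group acts trivially on
the local monodromy of $f^*E$. Being normal in $\mathcal G$, it also acts
trivially on the induced representation. So the highest slope of $\gamma_1^*E'$
is at most $\max\{b_0,\mu c\}$, and Lemma~\ref{lem:curves} gives
$$
c(E')\le1+\max\{b_0,\mu c\}.
$$

We have $H^j_c(S,E|_S)\simeq H^j_c(\A^e,E')$. In type (I) this space is dual to
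$H^{2e-j}(\A^e,E'^\vee)$, and in type (II) it vanishes for $j\neq e$. In both
types it is zero unless $e\le j\le2e$. By Lemma~\ref{lem:basic} and
Theorem~\ref{thm:affine}, in this range
$$
\dim H^j_c(S,E|_S)\le r\deg g\cdot\max\{b_0,\mu c\}^{2e-j}.
$$
From $e\le j$ and $e\le n$ we get $2e-j\le\min(j,2n-j)$. Summing
in~\eqref{eq:strata} proves the first assertion. The second follows by
Poincar\'e duality, because $E$ and $E^\vee$ have the same slopes on curves.
\end{proof}

The proof uses the hypothesis on $E$ only along the curves $\Gamma$, one for
each stratum of positive dimension. Thus the Betti numbers in
Theorem~\ref{thm:general} are controlled by the rank and by the slopes at
finitely many points of finitely many curves, all chosen independently of $E$.

\end{document}
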